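\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Fix}{Fix}
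\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Out}{Out}

\title[Equivariant concordance of 2-knots]{Equivariant concordance of 2-knots under smooth finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give complete invariants for the equivariant concordance, relative to the singular set, of oriented 2-knots under a smooth and possibly nonlinear action of a finite group on $S^4$.
The group may be cyclic, of odd order, or any group acting effectively on the knot.
For cyclic groups the concordance group is $\Z/2\Z$ or trivial, which extends a theorem of Bohm on linear rotations.
We also determine when the action extends over a slice ball in $B^5$.
It always does for cyclic groups, groups of odd order, and linear actions, although a linear action may need a nonlinear extension.
\end{abstract}

\maketitle

\section*{Introduction}

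Every 2-knot is slice, by a theorem of Kervaire \cite{ker65}, and one may ask how much of this survives in the presence of symmetry.
Bohm \cite{boh25} recently studied 2-knots that are periodic under a linear rotation of order $d$ about an unknotted 2-sphere.
Up to equivariant concordances that preserve levels on the fixed set, these knots form a group $\calC_2^d\cong\Z/2\Z$.
That paper leaves three matters open: nonlinear actions (which exist by \cite{gif66,gor74}), concordances that do not preserve levels, and the effect of passing to a subgroup.
We settle all three, as part of a classification that also covers noncyclic groups.

Let a finite group $G$ act smoothly and effectively on $S^4$, preserving the orientation and an oriented 2-knot $K$.
We call $K$ a \textit{$G$-knot}.
Its \textit{type} consists of the action on $K$ and the character $\chi$ by which $G$ acts on the normal bundle.
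Put $N=\ker\chi$.
Each nontrivial element of $N$ fixes a possibly knotted 2-sphere, which crosses $K$ in two points called \textit{poles}.
Bohm's setting is that of a linear action with $G=N=\Z/d\Z$.
Our standing assumption is:
\begin{equation}\tag{$*$}\label{star}
\text{$G$ acts effectively on $K$, or $G$ is cyclic, or $G$ has odd order.}
\end{equation}

Since we compare different actions on $S^4$, a concordance may use any smooth action on $S^4\times I$.
We call it \textit{strict} if it is a product near the knot and the singular set; this is the counterpart of preserving levels.
There are two kinds of invariant: an Arf invariant $\alpha_{xy}\in\Z/2\Z$ for each pair of poles, and a Milnor invariant $\bar\mu$.
They are defined when $N$ has a fixed point in $S^4$, which is automatic unless $G\cong A_5$ and the action is nonlinear.
We write $D_n$ for the dihedral group of order $2n$, where $n\geq2$.

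\begin{customthm}{\ref{thm: classification}}
Assume \eqref{star}, and consider $G$-knots of a given type for which $N$ has a fixed point.
\begin{enumerate}
\item Two of them are strictly concordant if and only if they have the same invariants $\alpha_{xy}$ and $\bar\mu$.
\item If $N$ is cyclic or the action is linear, then $\bar\mu=1$.
\item If $G$ is cyclic or acts effectively on the knot, the classes with $\bar\mu=1$ are in bijection with
\[
H_1(K\setminus\{\text{poles}\};\Z/2\Z)^G\cong
\begin{cases}
0&\text{if $N=1$ or $(G,N)=(A_4,D_2)$,}\\
(\Z/2\Z)^2&\text{if $N=G$ is not cyclic,}\\
\Z/2\Z&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
Thus for cyclic $G$, the strict concordance group formed from all smooth actions of a given type is $\Z/2\Z$ if $N\neq1$, and is trivial if $N=1$.
\end{customthm}

We say that $K$ is \textit{equivariantly slice} if the action extends smoothly to $B^5$ so that $K$ bounds an invariant 3-ball.
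No condition is placed on the singular set, and the Arf invariants then cease to be obstructions.

\begin{customthm}{\ref{thm: slice}}
Assume \eqref{star}.
A $G$-knot is equivariantly slice if and only if $N$ has a fixed point and $\bar\mu=1$.
In particular, it is equivariantly slice whenever $G$ is cyclic, $G$ has odd order, or the action is linear.
\end{customthm}

The first two parts of the next theorem answer the remaining questions from \cite{boh25}.
The third shows that the extension in Theorem \ref{thm: slice} cannot always be linear.

\begin{customthm}{\ref{thm: linear}}
Let $d\geq2$ and $k\geq1$.
\begin{enumerate}
\item The restriction map $\calC_2^{kd}\to\calC_2^d$ is an isomorphism.
\item Every 2-knot that is $d$-periodic under a linear rotation bounds an invariant 3-ball for the linear action on $B^5$.
\item The $2$-twist spun trefoil is invariant under a linear action of $\Z/4\Z$ for which it bounds no invariant 3-ball in the linear $B^5$.
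\end{enumerate}
\end{customthm}

The proofs run as follows.
We first show that the union of $K$ and the singular set has a standard neighborhood.
Given two knots with the same Milnor invariant, we map the quotients of their exteriors to a common aspherical complex.
The Arf invariants decide whether the two quotients are spin bordant over it.
If they are, a homology surgery obstruction in $L_5^h(\Z G)$ remains, and we prove that it vanishes; the main case is that of a dihedral group.
It then suffices to slice one example in each class, for which we use spun knots and Milnor fibers.

Our results stop short of an unconditional equivariant Kervaire theorem in two ways.
We do not treat symmetries that reverse an orientation, or groups that fail \eqref{star}.
We also do not know whether the obstructions in Theorem \ref{thm: slice} are realized on $S^4$.

\begin{quest}
Is there a $G$-knot in $S^4$ with $\bar\mu\neq1$, or an $A_5$-knot for which the action has no fixed point?
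\end{quest}

The closest earlier argument is that of McCooey \cite{mcc07}, who showed that one Arf invariant decides whether a locally linear action of $\Z/p\Z\times\Z/p\Z$ on $S^4$ is topologically concordant to a linear one.
Applying homology surgery to the exterior of an invariant knot goes back to Cappell and Shaneson \cite{cs74}.
Our invariant $\bar\mu$ is modeled on the Artin representation of string links \cite{hl98}, and Lemma \ref{lem: arc} is a relative of Ogasa's work on the Arf invariant and intersecting 3-spheres in $S^5$ \cite{oga00}.
When $N$ is not cyclic, the singular set behaves like a link.
There we use the group theory with which Ionin, Ivanov, Kuzminskiy and Mikhailov \cite{iikm26} recently proved that all 2-links are slice.
Their preprint is needed only for nonlinear actions with $N$ noncyclic.

\subsection*{Outline}
Section \ref{sec: prelim} describes the singular set, and Section \ref{sec: invariants} defines the invariants.
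Section \ref{sec: surgery} contains the surgery theory.
We construct concordances in Section \ref{sec: conc} and complete the classification in Section \ref{sec: class}.
Section \ref{sec: slice} is about slice balls.

\section{Preliminaries on symmetric 2-knots}\label{sec: prelim}

\subsection{Types and concordance}
All manifolds and actions are smooth.
We use Smith theory and equivariant tubular neighborhoods as in \cite{bre72}.
The unit sphere and disk of a representation $V$ are $S(V)$ and $D(V)$.

\begin{defn}
A \textit{type} is a pair $(V,L)$ of representations $G\to\SO(3)$ and $\chi\colon G\to\SO(2)$ whose sum is faithful.
Put $U=S(V)$ and $N=\ker\chi$.
A \textit{$G$-knot} of this type in an integral homology 4-sphere $M$ consists of an action on $M$ and an equivariant embedding $\psi\colon U\to M$ with oriented normal bundle $U\times L$.
We write $K=\psi(U)$.
The \textit{unknot} is $U\subset S(V\oplus L)$.
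\end{defn}

In the three main theorems $M=S^4$, but the proofs also use other homology spheres.
Every knot considered in the introduction has a type.
Indeed, finite group actions on $S^2$ are linear, and averaging gives an invariant flat connection on the normal bundle, whose parallel sections form $L$.

\begin{defn}
A \textit{concordance} between two $G$-knots in $S^4$ is an action on $S^4\times I$ with an equivariant proper embedding $\Psi$ of $U\times I$, both extending the given ones at the ends.
It is \textit{strict} if $\Psi$ extends to an equivariant product structure on a regular neighborhood of the union of its image and the singular set.
A $G$-knot is \textit{equivariantly slice} if the action extends to $B^5$ and $\psi$ extends to an equivariant proper embedding of $D(V)$.
\end{defn}

This agrees with the notion of sliceness in the introduction.
Finite group actions on the 3-ball are linear (apply \cite{dl09} to the double), and equivariant diffeomorphisms of $U$ are equivariantly isotopic to isometries.

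We will also average maps to the circle.
If $G$ preserves the class of $f\colon X\to S^1$ up to sign, we can average $f^*d\theta$ with these signs and integrate.
The result is equivariant for an orthogonal action on $S^1$.
It can be taken to agree with $f$ on a connected invariant submanifold where $f$ was already equivariant.

\subsection{The singular set}
From now on we assume \eqref{star}.
The group $N$ acts faithfully on $V$, and if it is not cyclic then so does $G$.
The \textit{poles} are the points of $U$ with nontrivial stabilizer in $N$.
Let $U^\circ$ be the complement in $U$ of small open disks about the poles.

\begin{lem}\label{lem: fixed}
If $g\notin N$, then $\Fix(g)\subset K$.
If $1\neq g\in N$, then $\Fix(g)$ is a 2-sphere meeting $K$ transversely in two poles, and it depends only on the axis of $g$ in $V$.
\end{lem}
\begin{proof}
Let $h$ be a power of $g$ of prime order $p$.
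Then $\Fix(h)$ is a mod $p$ homology sphere, and we know it near $K$.
If $h\notin N$, it is therefore $K$ or two points of $K$.
If $h\in N$, it is a 2-sphere $R$ crossing $K$ twice.
In that case $g$ preserves $R$, fixes the two crossings, and rotates the tangent planes there by $\chi(g)$.
So $\Fix(g)$ is $R$ or $R\cap K$, according as $g\in N$ or not.
The last claim holds because the elements of $N$ with a given axis form a cyclic group.
\end{proof}

Let $\Sigma$ be the union of these 2-spheres.
The action is free outside $K\cup\Sigma$.

\begin{lem}\label{lem: circle}
Every dihedral subgroup of $N$ has a circle as its fixed set.
The group $N$ has a fixed point unless $N\cong A_5$ and the action is nonlinear.
If $N$ is noncyclic and has a fixed point, then $c=\Fix(N)$ is a circle, and any two spheres of $\Sigma$ intersect exactly in $c$.
\end{lem}
\begin{proof}
Let $\langle C,\tau\rangle\leq N$ be dihedral, with $C$ cyclic of index two, and put $R=\Fix(C)$.
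The involution $\tau$ exchanges the two points of $K\cap R$.
These have opposite signs, so $\tau$ reverses the orientation of $R$.
The complement of $R$ has no homology above degree one, so by the Smith inequalities it cannot contain the 2-sphere $\Fix(\tau)$.
Hence $\tau|_R$ is a reflection, and the dihedral group fixes a circle.

Suppose $A_4\leq N$.
The three spheres belonging to $D_2\leq A_4$ meet pairwise in $\Fix(D_2)$.
The complement of their union again has no homology above degree one.
So the fixed sphere of an element of order three meets this union, necessarily at a fixed point of $A_4$.
If $N=S_4$, this point is fixed by $N$, since the nested circles $\Fix(D_4)\subset\Fix(D_2)$ are equal.
For a linear action, computing traces at fixed points on $K$ shows that $\R^5\cong V\oplus L$, so $N$ has a fixed point.

At a fixed point of $N$, each element rotates the normal plane of its fixed sphere by the same angle as it rotates $K$.
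The tangent representation is thus $V\oplus\R$.
If $N$ is noncyclic, $\Fix(N)$ is then a closed 1-manifold.
Every noncyclic $H\leq N$ contains a dihedral group, so $\Fix(H)$ contains $\Fix(N)$ and lies in a circle.
All these sets coincide.
\end{proof}

\begin{rem}
The exception is necessary for homology spheres.
The group $A_5$ acts on the Poincar\'e sphere with exactly one fixed point.
Remove a ball about that point, multiply by $D^2$, and take the boundary.
The result has no fixed point and contains the $A_5$-knot $S^2\times0$.
\end{rem}

Until Section \ref{sec: slice} we assume that $N$ has a fixed point.
Suppose that $N$ is noncyclic.
The circle $c$ misses $K$ and cuts each sphere of $\Sigma$ into two disks.
For the sphere $R$ in the proof above, each disk meets $K$ once.
We may therefore orient $c$ to have linking number $1$ with $K$.
It follows that every one of the disks contains exactly one pole $x$, and we call it $\Delta_x$.

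Fix an invariant metric.
For $p\in c$, let $\nu_p$ be the normal space to $c$, oriented so that a small sphere in it links $c$ positively.
Let $n_x\in S(\nu_p)$ be the direction of $\Delta_x$.

\begin{lem}\label{lem: isometry}
There is a unique $N$-equivariant isometry $\iota_p\colon V\to\nu_p$ taking each pole $x$ to $n_x$, and it preserves orientation.
\end{lem}
\begin{proof}
Uniqueness holds because the poles span $V$.
For existence we use the following congruence.
\textit{If $H\leq N$, and $f\colon U\to S(\nu_p)$ is an $H$-map with $f(x)=n_x$ on the axes of $H$, then $\deg f\equiv1$ modulo $|H|$.}
To see this, regard $f$ and $\psi$ as maps to $M\setminus c$, which has the homology of $S^2$.
On the points with nontrivial stabilizer they are equivariantly homotopic, through the disks $\Delta_x$.
The other cells of $U$ are permuted freely, so this extends to an equivariant chain homotopy on the 1-skeleton.
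Hence $f_*[U]-\psi_*[U]$ is the sum of the $H$-translates of a 2-cycle, and is divisible by $|H|$.

An equivariant isometry $\iota$ exists by the proof of Lemma \ref{lem: circle}.
It satisfies $\iota(x)=\pm n_x$, with one sign for each conjugacy class of axes.
Suppose $N=D_n$, and write $V=\C\oplus\R$.
By changing $\iota$ on irreducible summands, we make all signs positive, except possibly on one class of equatorial axes when $n\geq4$ is even.
That sign can be corrected by composing with the suspension of $z\mapsto z^{n+1}$.
Since $\pm(n+1)\not\equiv1$ modulo $2n$, it was already positive.
The congruence now gives $\deg\iota=1$.

For $N=A_4,S_4,A_5$, choose $\iota$ to preserve orientation.
An axis of order $m\geq3$ has positive sign, since otherwise composing with a reflection would give $-1\equiv1$ modulo $m$.
On a dihedral subgroup, $\iota$ differs from the isometry just found by a rotation commuting with that subgroup.
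So an even number of the axes of a $D_2$ are negative, and the equatorial axes of a $D_4$ all have the same sign.
In $A_4$ and $A_5$ the three axes of a $D_2$ are conjugate.
In $S_4$ each axis of order two is equatorial in a $D_4$ together with an axis of order four.
Thus all signs are positive.
\end{proof}

\subsection{Standard neighborhoods}
Write $S(V\oplus L)=(U\times D(L))\cup(D(V)\times S(L))$.
Let $\calH\subset D(V)$ be the handlebody obtained by removing an invariant regular neighborhood of the axes of $N$.
Let $P$ be the closure of the complement of $\calH\times S(L)$.
It is a regular neighborhood of $K\cup\Sigma$ for the unknot, and $\partial P=\partial\calH\times S(L)$.
When $N$ is cyclic and nontrivial, let $V_2\subset V$ be the plane perpendicular to its axis.

\begin{prop}\label{prop: nbhd}
The embedding $\psi$ extends to an equivariant embedding of $P$ onto a neighborhood of $K\cup\Sigma$.
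Let $\tilde E$ be the closure of its complement.
We may arrange that the projection $\partial P\to S(L)$ extends to an equivariant map $u$ on $\tilde E$.
If $N$ is cyclic and nontrivial, we may arrange that the projection $\partial P\to S(V_2)$ also extends to an equivariant map $v$.
\end{prop}
\begin{proof}
Choose a tubular neighborhood $\nu K=U\times D(L)$.
By averaging, extend the angular coordinate to an equivariant map $u\colon M\setminus K\to S(L)$.
This completes the proof if $N=1$.

Let $N$ be cyclic and nontrivial, so that $\Sigma$ is one sphere.
Extend the projection $\nu K\setminus\Sigma\to S(V_2)$ to a map $v$ on $M\setminus\Sigma$ that trivializes the normal bundle of $\Sigma$, and make it equivariant by averaging.
It remains to parametrize the annulus $\Sigma\setminus\nu K$, on which $G/N$ acts freely.
The quotient is an annulus or a M\"obius band, as in the model, so the boundary parametrization extends equivariantly.
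We want $u$ to be equivariantly homotopic rel boundary to the projection.
In the first case we arrange this by Dehn twists.
In the second it is automatic, since the first integral cohomology of a M\"obius band rel boundary is zero.

Let $N$ be noncyclic.
The group $G/N$ acts freely on $c$, and $u|_c$ has degree one, so we may assume that $u|_c$ is a diffeomorphism.
By their uniqueness, the maps $\iota_p$ give a $G$-equivariant tubular neighborhood $D(V)\times S(L)$ of $c$.
Parametrize the annuli $\Delta_x\setminus\nu K$ as above, one orbit at a time.
The normal bundle of each is now framed equivariantly at both ends, with compatible orientations by Lemma \ref{lem: isometry}.
The obstruction to extending the framing is a relative Euler number $e_x$.
For $x\neq y$, the sum $e_x+e_y$ is the self-intersection of the sphere $\Delta_x\cup\Delta_y$, which is zero.
There are at least three poles, so every $e_x$ vanishes.
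This gives the embedding of $P$, and by construction $u$ is equivariantly homotopic to the projection on $P\setminus K$.
\end{proof}

The action on $\tilde E$ is free, and we put $E=\tilde E/G$.
In general a tilde will denote a $G$-cover.

\section{The Arf and Milnor invariants}\label{sec: invariants}

\subsection{The Arf invariant of a twin}
A \textit{twin} in $M$ is a pair of 2-spheres $(K,R)$ meeting transversely in two points.
Its exterior $X$ has boundary $T^3$ and the homology of $T^2$.
Choose a map $f\colon X\to T^2$ that induces an isomorphism on $H_1$ and restricts to a trivial circle bundle on $\partial X$.
A regular fiber is a spin surface with one boundary circle.

\begin{defn}
The invariant $\alpha(K,R)\in\Omega_2^{\mathrm{spin}}=\Z/2\Z$ is the Arf invariant of this fiber, capped with a disk.
\end{defn}

\begin{lem}\label{lem: alpha}
The value of $\alpha(K,R)$ depends only on $X$, and it may be computed with any spin structure on $X$.
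It equals $\Arf(J)$ if $X=S^1\times E_J$, where $E_J$ is the exterior of a classical knot $J$.
It is additive under connected sum of twins at an intersection point, and is unchanged by tying a local knot in $K$ away from $R$.
\end{lem}
\begin{proof}
Two choices of $f$ become homotopic after an automorphism of $T^2$.
Their boundary values then differ by a diffeomorphism of $T^3$ homotopic to the identity, and hence isotopic to it \cite{wal68}.
So we may assume that they agree on $\partial X$.
Since $H^1(X,\partial X)=0$, they are homotopic rel boundary, and their fibers are spin bordant.
The spin structure does not matter, because $H^1(X;\Z/2\Z)$ is pulled back from $T^2$.

For $S^1\times E_J$, the fiber is a Seifert surface of $J$.
A connected sum of twins glues the exteriors along $T^2\times I$ and takes the boundary sum of the fibers.
For a local knot, choose the coordinate of $f$ that measures linking with $R$ so that it avoids the regular value on the ball in question.
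The fiber is then unchanged.
\end{proof}

For distinct poles $x,y$ of a $G$-knot, let $R_{xy}=\Sigma$ if $N$ is cyclic.
Otherwise let $R_{xy}$ be $\Delta_x\cup\Delta_y$ with its corner rounded.
Define
\[\alpha_{xy}(K)=\alpha(K,R_{xy}).\]
When there are only two poles we write $\alpha(K)$.
These invariants vanish for the unknot.

\subsection{The Milnor invariant}
Suppose $N$ is noncyclic.
Let $F=\pi_1(U^\circ)$, and let $\hat F=\varprojlim F/\gamma_kF$ be its pronilpotent completion.
There are two maps $j_0,j_1\colon U^\circ\to M\setminus\Sigma$.
The first is $\psi$, and the second is $\iota_p$, scaled to land in a small normal sphere to $c$.
By Alexander duality they induce the same isomorphism on homology.
By Stallings' theorem \cite{sta65}, both induce isomorphisms on the completions of the fundamental groups.

\begin{defn}
The \textit{Milnor invariant} of $K$ is $\bar\mu=(j_1)_*^{-1}(j_0)_*\in\Out(\hat F)$.
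When $N$ is cyclic we put $\bar\mu=1$.
\end{defn}

\begin{lem}\label{lem: linear mu}
If the action is linear, then $\bar\mu=1$.
\end{lem}
\begin{proof}
Here $j_1$ is an $N$-homotopy equivalence.
So $j_0$ gives an $N$-map $j\colon U^\circ\to U^\circ$, which descends to a self-map of the pair of pants $U^\circ/N$ preserving the three boundary classes.
Write these classes as $a,b,(ab)^{-1}$.
Up to conjugacy, the self-map sends $a\mapsto a$ and $b\mapsto gbg^{-1}$, with $agbg^{-1}$ conjugate to $ab$.
Comparing cyclically reduced lengths gives $g\in\langle a\rangle\langle b\rangle$, so the self-map is homotopic to the identity.
Thus $j$ is homotopic to a deck transformation, which is trivial because $j$ is the identity on homology.
\end{proof}

\begin{prop}\label{prop: invariance}
Strictly concordant $G$-knots have the same $\alpha_{xy}$ and $\bar\mu$.
\end{prop}
\begin{proof}
The exterior of $(K\cup R_{xy})\times I$ is a spin homology cobordism rel boundary.
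The map $f$ extends over it as a product on the side, so its fibers at the two ends are bordant.
The exterior of $\Sigma\times I$ is also a homology cobordism, and the product structure gives homotopies between the two maps $j_0$ and between the two maps $j_1$.
Stallings' theorem finishes the proof.
\end{proof}

\section{Homology surgery and dihedral groups}\label{sec: surgery}

\subsection{Background}
We use the following case of homology surgery.

\begin{thm}[Cappell--Shaneson {\cite[\S2]{cs74}}]\label{thm: cs}
Let $\Pi=\pi_1(B)\to G$ be a surjection, and let $(B,Y)$ be a finite oriented 5-dimensional Poincar\'e pair over $\Z G$.
A degree one normal map $(X,Y)\to(B,Y)$ that is the identity on $Y$ has an obstruction $\sigma\in L_5^h(\Z G)$.
If $\sigma=0$, the map is normally cobordant rel $Y$ to a $\Z G$-homology equivalence inducing an isomorphism on $\pi_1$.

The class $\sigma$ is represented by a formation consisting of the hyperbolic quadratic form on $\Z G^r\oplus\Z G^r$, the first summand, and a Lagrangian with basis the columns of $\binom ab$.
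Here $a$ and $b$ lift to square matrices over $\Z\Pi$ for which $a^*b$ has the form $\theta-\theta^*$.
\end{thm}

The group $L_5^h(\Z G)$ is zero if $G$ is cyclic \cite{wal76,ht00} or has odd order \cite{bak75}.
For any finite $G$, restriction embeds it in the product of the groups $L_5^h(\Z H)$ over the hyperelementary subgroups $H$ \cite{dre75}.
The hyperelementary subgroups of $\SO(3)$ are cyclic or dihedral, so only dihedral groups need more work.

\subsection{Classes that lift to the infinite dihedral group}
Let $D_\infty=\langle s,t\mid s^2=(st)^2=1\rangle$ and $G=D_n=D_\infty/\langle t^n\rangle$.

\begin{prop}\label{prop: dihedral}
If $\Pi\to D_n$ factors through $D_\infty$, then $\sigma=0$.
\end{prop}
\begin{proof}
We regard $a$ and $b$ as matrices over $\Z[D_\infty]$.
Two moves preserve both $\sigma$ and the condition on $a^*b$: exchanging a row of $a$ with the same row of $b$, and replacing $b$ by $b+(\eta-\eta^*)a$.

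Let $\omega_{\epsilon,\pm}$ be the character $t\mapsto\epsilon$, $s\mapsto\pm1$, where $\epsilon\in\{1,-1\}$ and $\epsilon^n=1$.
Define a representation of $D_\infty$ over $\Z[z^{\pm1}]$ by
\[
\rho(t)=\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix},\qquad
\rho(s)=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
It preserves the symmetric bilinear form with matrix $\rho(s)$, and it descends to $G$ over $\calO=\Z[z]/(z^n-1)$.
Over an algebraically closed field, every simple $G$-module is a specialization of $\rho$ or of some $\omega_{\epsilon,\pm}$.
Hence every simple $\F_pG$-module has a nonsingular invariant symmetric form over its endomorphism field, unique up to scalars.

\medskip\noindent\textit{Step 1: we may assume that $b$ is invertible over $\F_pG$ for every prime $p\mid2n$.}
For two Lagrangian summands of a nonsingular quadratic module over a commutative ring, the dimension of their intersection at a prime has locally constant parity.
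This is the Dickson invariant, and a reflection changes it \cite[Ch.~IV]{knu91}.
In our case the intersection is the kernel of $b$.

After at most one exchange of rows, $\omega_{1,+}(b)$ has even nullity over every field.
All the characters $\omega_{\epsilon,\pm}$ agree modulo $2$, so the same holds for each of them.
The spectrum of $\calO$ is connected, and at $z=1$ over $\Q$ the representation $\rho$ is a sum of two such characters.
So $\rho(b)$ has even nullity over every residue field of $\calO$.
Thus $b$ has even nullity on each simple $\F_pG$-module, measured over its endomorphism field.

Over a field, suppose that a Lagrangian in $Q\oplus Q^*$ meets $Q$ in a subspace $Q_0$ of even dimension.
Then it is transverse to the graph of any alternating form on $Q$ that is nonsingular on $Q_0$ and has a complement of $Q_0$ as its radical.
Apply this in each simple quotient of $\F_pG$ for $p\mid2n$.
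Under Morita equivalence the alternating forms are the matrices $\eta-\eta^*$, and we lift these choices of $\eta$ to a single matrix over $\Z[D_\infty]$.
The second move then makes $b$ invertible modulo the radical of each $\F_pG$, and hence over $\F_pG$.

\medskip\noindent\textit{Step 2: reduction to a projective class.}
The cokernel $A$ of $b$ over $\Z G$ is now finite of order prime to $2n$, and it carries a nonsingular invariant skew-symmetric linking form.
By the localization sequence \cite[Ch.~3]{ran81}, $\sigma$ vanishes if this form has a Lagrangian with a length one resolution by finitely generated free modules.

Let $A_0$ be a maximal isotropic submodule.
A simple submodule of $A_0^\perp/A_0$ has odd order and admits only symmetric invariant forms, so it would be isotropic.
Hence $A_0$ is a Lagrangian.
Let $\calT$ be the Grothendieck group of finite $\Z G$-modules of order prime to $2n$.
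Simple modules are self-dual, so $[A]=2[A_0]$ in the free abelian group $\calT$.
These modules have projective dimension at most one, which gives a homomorphism $\calT\to\tilde K_0(\Z G)$.
We must show that it kills $[A_0]$.
It suffices to write $[A_0]$ as an integer combination of cokernels of square matrices.

Since $\Z[\frac1{2n}]G$ is a maximal order, an element of $\calT$ is a family of fractional ideals prime to $2n$, one in the center of each simple factor of $\Q G$.
The cokernel of a matrix corresponds to its determinants in the irreducible representations.

\medskip\noindent\textit{Step 3: taking a square root.}
Put $y=z+z^{-1}$ and $\delta=\det\rho(b)\in\Z[y]$.
By Step 1, $\delta$ is a unit at the ideal $(2,z-1)$, so it is not divisible by $2$ or by $y\pm2$.
Let $q\in\Z[y]$ be an irreducible factor of $\delta$ that is not a unit in $\calO$.
Some prime factor $q'$ of $q$ in $\Z[z^{\pm1}]$ lies in a maximal ideal containing $z^n-1$.
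The columns of $\binom{\rho(a)}{\rho(b)}$ span a Lagrangian at that ideal, and hence over the discrete valuation ring at $q'$.
The cokernel of $\rho(b)$ over this ring has a nonsingular alternating linking form, so it has even length.
The extension $\Z[y]\subset\Z[z^{\pm1}]$ is unramified away from $y^2-4$, so $q$ has even multiplicity in $\delta$.

Therefore $\delta=\delta_0f^2$ in $\Z[y]$, where $\delta_0$ is a unit in $\calO$.
The components of $[A_0]$ at the 2-dimensional representations are generated by the values of $f$.
Its components at the characters are positive integers $m_{\epsilon,\pm}$ with $m_{\epsilon,+}m_{\epsilon,-}=|f(2\epsilon)|$.

Call $g\in\Z[y]$ \textit{admissible} if it is a unit in $\calO/p\calO$ for every $p\mid2n$.
For example, $f$ is admissible.
For admissible $g$, the number $g(2)$ is odd, so $g(t+t^{-1})=1+h(t)+h(t^{-1})$ for some $h\in\Z[t]$.
Put
\[e_\pm(g)=1+h(t)(1\pm s).\]
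Then $\det\rho(e_\pm(g))=g$.
The character $\omega_{\epsilon,\pm}$ takes $e_\pm(g)$ to $g(2\epsilon)$, and $\omega_{\epsilon,\mp}$ takes it to $1$.

There is an admissible $g$ with $|g(2\epsilon)|=m_{\epsilon,-}$ for each $\epsilon$.
For odd $n$ a constant works.
For even $n$, choose the signs of the two values so that they agree modulo $4$, and interpolate linearly.
Then add a multiple of $y^2-4$, chosen by the Chinese remainder theorem, to avoid the finitely many remaining maximal ideals.
Comparing components, and writing $[e]$ for the class of the cokernel of $e$, we obtain
\[[A_0]=[e_+(f)]-[e_+(g)]+[e_-(g)].\qedhere\]
\end{proof}

\section{Constructing concordances}\label{sec: conc}

In this section $K\subset M$ and $K'\subset M'$ are $G$-knots of the same type with the same Milnor invariant.
Proposition \ref{prop: nbhd} identifies $\partial E$ with $\partial E'$, and we put
\[Y=E\cup-E'.\]
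If $N\neq1$, let $\tilde Z=U^\circ\times S(L)$ be the part of $\partial\tilde E$ that runs along $K$.
If $N=1$, then $G$ is cyclic, and we let $\tilde Z=\{x\}\times S(L)$ for a fixed point $x\in U$.
In either case $Z=\tilde Z/G$ has the homotopy type of a complex of dimension at most two.

\subsection{A common target}
Here is the result that we need for nonlinear actions.
We write $\gamma_\omega$ for the intersection of the lower central series.

\begin{thm}[{\cite[Theorems B and E, Lemma 2.1]{iikm26}}]\label{thm: iikm}
Let $F$ be free of finite rank, and let $F\to\Gamma_0$ be a homomorphism to a finitely generated group that induces isomorphisms on all lower central quotients.
Then $\Gamma=\Gamma_0/\gamma_\omega\Gamma_0\subset\hat F$ is hyperbolic, and $H_j(\Gamma)=0$ for $j\geq2$.
Nontrivial elements of $\hat F$ have cyclic centralizers.
\end{thm}

\begin{prop}\label{prop: target}
For suitable choices in Proposition \ref{prop: nbhd}, there are a finite complex $B$ with a connected $G$-cover $\tilde B$, and an equivariant map $\tilde Y\to\tilde B$, whose restrictions to $\tilde Z$, $\tilde E$ and $\tilde E'$ are homology equivalences.
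If $N$ is cyclic, or if $M$ and $M'$ are simply connected, then $\pi_1(\tilde B)$ is normally generated by the meridians of $K$ and $\Sigma$.
\end{prop}
\begin{proof}
By Alexander duality, $\tilde E$ and $\tilde E'$ have the same homology groups as $\tilde Z$.
It is therefore enough to check the homology equivalence on $\tilde Z$.
If $N=1$, take $\tilde B=S(L)$ and the map $u$.
If $N$ is cyclic and nontrivial, take $\tilde B=S(V_2)\times S(L)$ and the map $(v,u)$.

Let $N$ be noncyclic.
Form $T$ by gluing the exteriors of $\Sigma$ and $\Sigma'$ along their common boundary $\partial(U^\circ\times D(L))$, whose fundamental group is identified with $F$ by $j_1$.
Gluing only along $j_1(U^\circ)$ gives a space with the same fundamental group and with the homology of $U^\circ$.
By Stallings' theorem, Theorem \ref{thm: iikm} applies to $\Gamma_0=\pi_1(T)$.
The group $G$ acts freely on $T\times S(L)$.
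Let $\Pi$ be the group of lifts of its elements to the $(\Gamma\times\Z)$-cover.
The inclusions and the maps $u,u'$ give maps from $E$ and $E'$ to $B=K(\Pi,1)$.
On $\tilde Z$ they lift to homology equivalences with $\tilde B\simeq K(\Gamma,1)\times S^1$.

We claim that $\Pi$ is torsion free.
Since $\Gamma\times\Z$ is torsion free, an element of prime order would split $\pi_1(\tilde B/C)\to C$ for some $C\leq G$ of that order.
This is impossible, because $\tilde B/C$ has the homology of the finite-dimensional space $\tilde Z/C$.
The group $\Pi/\Z$ is a finite extension of $\Gamma$, so it acts properly and cocompactly on a contractible Rips complex.
Then $\Pi$ acts freely, properly and cocompactly on the product of this complex with $\R$.
So $B$ may be taken finite.

It remains to match the two maps on $\partial E$.
The surface $\partial\calH$ consists of an outer and an inner copy of $U^\circ$, joined by one annulus for each pole.
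Its two maps to $K(\hat F,1)$ agree except on the outer copy.
There they are $j_0$ and $j_0'$, which are freely homotopic because $\bar\mu=\bar\mu'$.
On the boundary circle at $x$, a free homotopy traces an element centralizing the meridian $m_x$.
As $m_x$ is primitive in homology, this element is a power $m_x^{k_x}$.
The meridians have trivial common centralizer, so the integers $k_x$ do not depend on the homotopy.
They are consequently constant on $G$-orbits.

Change the embedding of $P$ in $M'$ by rotating the normal disks of each annulus $\Delta_x'\setminus\nu K'$ through $k_x$ turns from one end to the other.
This changes the boundary identification by equivariant Dehn twists of $\partial\calH$.
With the appropriate sign, the two homomorphisms $\pi_1(\partial E)\to\Pi$ now agree on the normal subgroup $\pi_1(\partial\tilde E)$.
Their ratio takes values in the centralizer of $F$ in $\Gamma\times\Z$, which is the central subgroup $\Z$ of $\Pi$.
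The ratio is thus a homomorphism $G\to\Z$, and is trivial.
Since $B$ is aspherical, the maps glue after a homotopy.

Finally, if $M$ and $M'$ are simply connected, the meridians of $\Sigma$ normally generate $\pi_1(T)$, and hence $\Gamma$.
\end{proof}

If both actions are linear, then $\Gamma=F$, and the proof of Lemma \ref{lem: linear mu} gives the free homotopy in $K(F,1)$.
Theorem \ref{thm: iikm} is not needed in that case.

\subsection{The bordism class}
We identify $H_1(U^\circ;\Z/2\Z)$ with the $\Z/2\Z$-valued functions on the poles, modulo constants.
Put
\[\calA=H_1(U^\circ;\Z/2\Z)^G.\]

\begin{prop}\label{prop: bordism}
There is a unique $\beta\in\calA$ such that
\[\alpha_{xy}(K)+\alpha_{xy}(K')=\beta(x)+\beta(y)\]
for all distinct poles $x,y$.
The manifold $Y$ is spin, and if $\beta=0$ it bounds a spin manifold over $B$.
\end{prop}
\begin{proof}
The maps from $Z$, $E$ and $E'$ to $B$ are homology equivalences.
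The class $w_2(E')$ vanishes on $Z\subset\partial E'$, so it is zero.
Thus $w_2(Y)$ comes from $H^2(E,\partial E;\Z/2\Z)$, and is detected by its products with classes $\xi\in H^2(B;\Z/2\Z)$.
By Wu's formula these products are the pullbacks of $\xi^2\in H^4(B;\Z/2\Z)=0$.
So $Y$ is spin.
Its signature is zero, since the second homology of each half comes from the boundary.

Because $Z$ is homotopically at most 2-dimensional,
\[\Omega_4^{\mathrm{spin}}(B)\cong\Omega_4^{\mathrm{spin}}(Z)\cong\Omega_4^{\mathrm{spin}}\oplus H_2(Z;\Z/2\Z).\]
The coefficient of a 2-cell in the second summand is the Arf invariant of the preimage of its center.
The transfer identifies 2-cycles with invariant 2-cycles, so it gives an isomorphism $H_2(Z;\Z/2\Z)\cong H_2(\tilde Z;\Z/2\Z)^G=\calA$.
Let $\beta$ be the image of $[Y]$.
Then $Y$ bounds if $\beta=0$.

Let $u,v\colon\tilde B\to S^1$ represent linking with $K$ and with $R_{xy}$.
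By naturality, $\beta(x)+\beta(y)$ is the Arf invariant of a regular fiber of $(u,v)\colon\tilde Y\to T^2$.
This number does not depend on the spin structure of $\tilde Y$.
Indeed, $H^1(\tilde Y,\tilde E;\Z/2\Z)\cong H_3(\tilde E';\Z/2\Z)=0$, so any change of spin structure is induced by a map $w\colon\tilde B\to S^1$.
It alters the Arf invariant by the class in $\Omega_1^{\mathrm{spin}}$ of a regular fiber of $(u,v,w)$.
That class is zero, since $\tilde Y\to\tilde B$ is bordant to a map into a 2-complex.

We may therefore use the spin structure on $\tilde Y$ that agrees on $\tilde E$ with that of $M$.
Its restriction to $\tilde E'$ extends over $P$, so it agrees with the unique spin structure of $M'$.
Choose a map $f$ defining $\alpha_{xy}(K)$ in the class $(u,v)$.
Its restriction to $\partial\tilde E$ extends over $\tilde E'$, which gives a map $f'$ defining $\alpha_{xy}(K')$.
The two fibers agree inside $P$.
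Their difference is thus spin bordant to the fiber in $\tilde Y$, and the formula follows.
It clearly determines $\beta$.
\end{proof}

\subsection{From bordism to concordance}

\begin{prop}\label{prop: cobordism}
Suppose also that $\alpha_{xy}(K)=\alpha_{xy}(K')$ for all $x\neq y$.
Then there is an equivariant homology cobordism $W$ from $M$ to $M'$ that contains $P\times I$, with $G$ acting freely on the complement.
If $N$ is cyclic, or if $M$ and $M'$ are simply connected, then $W$ may be taken simply connected.
\end{prop}
\begin{proof}
Let $X\to B$ be a spin null-bordism of $Y$.
After surgery, $X$ is connected and $\pi_1(X)=\pi_1(B)$.
Then $H^4(X)\cong H_1(X,Y)=0$, so the spin manifold $X$ is stably parallelizable.
Regard $Y\to B$ as an inclusion.
Since $E$ and $E'$ are $\Z G$-homology equivalent to $B$, duality for $E$ shows that $(B,Y)$ is a Poincar\'e pair over $\Z G$.
Thus $X\to B$ is a degree one normal map, with an obstruction $\sigma\in L_5^h(\Z G)$.

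We claim that $\sigma=0$.
By the results recalled in Section \ref{sec: surgery}, we need only consider the case where $G$ acts faithfully on $V$, and the restriction of $\sigma$ to a dihedral subgroup $H$.
This restriction is the obstruction of the cover $\tilde X/H\to\tilde B/H$.
Since $\chi(H)$ is cyclic, the main axis of $H$ is an axis of $N$; for $H=D_2$ we choose the main axis to make this true.
The angle about this axis is an $H$-map $\tilde Z\to S^1$.
It lifts $\pi_1(\tilde Z/H)\to H$ to $D_\infty$.

This lift kills the commutator subgroup of $\pi_1(\tilde Z)$, so it factors through the associated extension of $H$ by $H_1(\tilde Z)$.
By the five lemma, that extension is isomorphic to the one defined by $\tilde B$.
Hence $\pi_1(\tilde B/H)\to H$ also lifts to $D_\infty$.
Proposition \ref{prop: dihedral} proves the claim.

By Theorem \ref{thm: cs}, we may now assume that $\tilde X\to\tilde B$ induces isomorphisms on homology and on $\pi_1$.
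Then $\tilde X$ is a homology cobordism rel boundary from $\tilde E$ to $\tilde E'$.
Put $W=\tilde X\cup(P\times I)$.
The map $\pi_1(\partial P)\to\pi_1(P)$ is onto, so $\pi_1(W)$ is a quotient of $\pi_1(\tilde B)$ in which all meridians die.
The last statement follows from Proposition \ref{prop: target}.
\end{proof}

A compact contractible 5-manifold with boundary $S^4$ is diffeomorphic to $B^5$, and an $h$-cobordism between two copies of $S^4$ is diffeomorphic to $S^4\times I$.
Both diffeomorphisms can be taken to extend the given identifications of the boundary.
To see this, cap off with balls, use that every homotopy 5-sphere is diffeomorphic to $S^5$ \cite[\S9]{mil65}, and apply the disk theorem.

\section{The classification}\label{sec: class}

If $\bar\mu(K)=1$, comparing $K$ with the unknot in Proposition \ref{prop: bordism} gives a class $\beta(K)\in\calA$.
We now realize these classes.

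\subsection{Examples}
For a classical knot $J$, let $J^\circ\subset B^3$ be the corresponding knotted arc, with ends at the north and south poles.

\begin{exmp}\label{ex: twist}
Write $S^4=\partial(D^2\times B^3)$.
Let $S^1$ rotate $D^2$ once and rotate $B^3$ about its axis $k$ times.
This action is linear.
The orbit of $\{1\}\times J^\circ$, together with $D^2\times\partial J^\circ$, is the $k$-twist spin $K$ of $J$.
The twin formed by $K$ and $\{0\}\times S^2$ has exterior $S^1\times E_J$, so its invariant is $\Arf(J)$.
Restricting to finite subgroups gives every type with $G$ cyclic and $V$ faithful.
When $N\neq1$, the trefoil gives $\alpha=1$.
\end{exmp}

\begin{exmp}\label{ex: pao}
Let $G$ be cyclic and $N\neq1$, with $V$ arbitrary.
The torus $\SO(V_2)\times\SO(L)$ acts on $P$, and $G$ lies in a circle subgroup.
Write the exterior $T^2\times D^2$ for the unknot as $S^1\times(S^1\times D^2)$, with this circle acting on the first factor.
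Replace the solid torus by the trefoil exterior, matching its longitude with $\partial D^2$.
The result is a homotopy 4-sphere with a circle action, so it is $S^4$ by work of Fintushel and Pao \cite{fin76,pao78} and the 3-dimensional Poincar\'e conjecture.
It contains a $G$-knot with $\alpha=1$.
\end{exmp}

\begin{exmp}\label{ex: eight}
Let $G=D_n$ act faithfully on $V$, with $N$ cyclic of index two.
Then $V\oplus L=V_2\oplus\R^3$, where $G/N$ acts on $\R^3$ by $-1$.
The figure-eight knot $J$ is strongly negative amphichiral, so we can choose $J^\circ$ invariant under $-1$.
The ball $D(V_2)\times J^\circ\subset D(V_2)\times B^3$ is invariant.
Its boundary is an equivariantly slice $G$-knot with $\alpha=\Arf(J)=1$.
\end{exmp}

\begin{exmp}\label{ex: sum}
Let $V$ be faithful and let $x$ be a pole.
Its stabilizer $G_x$ is cyclic.
Take the twist spun trefoil with the type of $(V,L)$ restricted to $G_x$, and form the equivariant connected sum with the unknot at every point of $Gx$.
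This replaces linear balls by linear balls, so the action is still linear.
By Lemma \ref{lem: alpha}, the invariant $\alpha_{yz}$ counts modulo $2$ how many of $y,z$ lie in $Gx$.
So $\beta$ is the indicator function of $Gx$.
Using several orbits realizes every invariant function on the poles.
\end{exmp}

\subsection{Strict concordance classes}

\begin{thm}\label{thm: classification}
Assume \eqref{star}, and consider $G$-knots of a given type for which $N$ has a fixed point.
\begin{enumerate}
\item Two of them are strictly concordant if and only if they have the same invariants $\alpha_{xy}$ and $\bar\mu$.
\item If $N$ is cyclic or the action is linear, then $\bar\mu=1$.
\item If $G$ is cyclic or acts effectively on the knot, the classes with $\bar\mu=1$ are in bijection with
\[
H_1(K\setminus\{\text{poles}\};\Z/2\Z)^G\cong
\begin{cases}
0&\text{if $N=1$ or $(G,N)=(A_4,D_2)$,}\\
(\Z/2\Z)^2&\text{if $N=G$ is not cyclic,}\\
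\Z/2\Z&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
Thus for cyclic $G$, the strict concordance group formed from all smooth actions of a given type is $\Z/2\Z$ if $N\neq1$, and is trivial if $N=1$.
\end{thm}
\begin{proof}
Part (1) follows from Propositions \ref{prop: invariance} and \ref{prop: cobordism}.
Part (2) follows from the definition and Lemma \ref{lem: linear mu}.
By (1), the map $K\mapsto\beta(K)$ is injective on classes with $\bar\mu=1$.
It remains to compute $\calA$ and to check surjectivity.

If $N=1$, then $\calA=0$.
If $N$ is cyclic and nontrivial, then $\calA=\Z/2\Z$, and its generator is realized by Example \ref{ex: pao} or \ref{ex: eight}.
Otherwise, since $G/N$ is cyclic, either $N=G$ or $(G,N)$ is one of
\[(D_{2n},D_n),\qquad(S_4,A_4),\qquad(A_4,D_2).\]
The numbers of orbits of poles in these four cases are $3,2,2,1$.

A function representing an element of $\calA$ satisfies $\beta(gx)=\beta(x)+\epsilon(g)$ for a homomorphism $\epsilon\colon G\to\Z/2\Z$.
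This homomorphism vanishes on the stabilizer of each pole, and hence on $N$.
In the two cases where $G/N$ has even order, a rotation of order $2n$ or $4$, respectively, fixes a pole and lies outside $N$.
So $\epsilon=0$ in all cases.
Thus $\calA$ consists of the invariant functions modulo constants, and Example \ref{ex: sum} realizes them all.

For cyclic $G$, connected sums are taken at fixed points on the knots.
The complete invariant $\alpha$ is additive, so this operation descends to classes and gives the stated group.
\end{proof}

\begin{rem}
For noncyclic groups of odd order, the theorem gives at most two classes of each type.
We do not decide whether $\alpha=1$ occurs on $S^4$; compare the existence question in \cite{mcc07}.
It does occur on a homology sphere, by Proposition \ref{prop: model} below.
\end{rem}

\section{Constructing and obstructing slice balls}\label{sec: slice}

\subsection{A slice model with nonzero Arf invariant}

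\begin{prop}\label{prop: model}
Let $G$ be cyclic or of odd order, and let $(V,L)$ be a type with $N\neq1$.
There are a compact contractible 5-dimensional $G$-manifold $W'$ and an equivariant proper embedding $D(V)\to W'$ whose boundary is a $G$-knot of this type with $\alpha=1$.
\end{prop}
\begin{proof}
The image of $G$ in $\SO(3)$ is cyclic, so $V=\C\oplus\R$, with $G$ acting on $\C$ by a character $\theta$.
Put $e=|N|$ and $n=|G/N|$.
Choose $g_0\in N$ with $\theta(g_0)=\exp(2\pi i/e)$, and $g_1\in G$ with $\chi(g_1)=\exp(2\pi i/n)$.
The abelian group $G$ has relations $g_0^e=g_1^ng_0^k=1$ for some $k$.

Changing $g_1$ changes $k$ by an arbitrary multiple of $n$.
If $n$ is odd, we arrange that $n+k$ is divisible by the largest power of $2$ dividing $e$.
If $n$ is even, then $G$ is cyclic, so $\gcd(n,k,e)=1$, and we arrange that $n+k$ is prime to $e$.
In both cases
\begin{equation}\label{eq: roots}
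(-1)^n\zeta^{n+k}\neq1\quad\text{whenever }\zeta^e=1\neq\zeta.
\end{equation}

Choose a prime $q\equiv3\pmod8$ not dividing $|G|$.
The torus knot $J=T(2,q)$ has determinant $q$, so $\Arf(J)=1$.
Consider the Milnor fiber
\[\Phi=\{(x,y,w)\in S^5\subset\C^3\mid x^2+y^q+w^e\in\R_{\geq0}\}.\]
It is homotopy equivalent to a wedge of 2-spheres.
The group $\Z/2\Z\times\Z/q\Z\times\Z/e\Z$ acts on the coordinates, and $H_2(\Phi;\C)$ is the sum of the characters that are nontrivial on each factor \cite[\S9]{mil68}.

Let $\tau$ multiply $w$ by $\exp(2\pi i/e)$.
Then $\partial\Phi$ is the $e$-fold branched cover of $J$, with deck transformation $\tau$.
The flow
\[h_s(x,y,w)=\bigl(\exp(2\pi is/2)x,\ \exp(2\pi is/q)y,\ \exp(2\pi is/e)w\bigr)\]
preserves $\partial\Phi$ and commutes with $\tau$.
Use it in a collar to isotope $h_1\colon\Phi\to\Phi$ to a map $h$ that commutes with $\tau$ and is the identity on $\partial\Phi$.

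On $\Phi\times\R$, define $g_0(p,s)=(\tau p,s)$ and $g_1(p,s)=(hp,s+1)$.
The quotient by $g_1^ng_0^k$ is the mapping torus $\Phi'$ of $h^n\tau^k$, and it carries an action of $G$.
Let $b\subset\partial\Phi$ be a small $\tau$-invariant ball about a branch point, with coordinates $(w,r)\in\C\times\R$.
If $\theta(g_1)=\exp(i\lambda)$, the formula
\[(w,r,s)\longmapsto\bigl(\exp(i\lambda s)w,\ r,\ \exp(2\pi is/n)\bigr)\]
identifies the mapping torus of $b$ equivariantly with $D(V)\times S(L)$.
Attach the 2-handle $D(V)\times D(L)$ along it to obtain $W'$.
The cocore is the required copy of $D(V)$.

The handle kills $\pi_1(\Phi')=\Z$.
By the Wang sequence, $W'$ is contractible if $h^n\tau^k-1$ is invertible on $H_2(\Phi;\Z)$.
The eigenvalues of $h^n\tau^k$ are
\[\xi^n\cdot(-1)^n\zeta^{n+k},\qquad\xi^q=\zeta^e=1,\quad\xi,\zeta\neq1.\]
The first factor has order $q$.
By \eqref{eq: roots}, the second has order greater than one, and that order is prime to $q$.
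So no eigenvalue has prime power order, and subtracting $1$ from any of them gives an algebraic unit.
Hence $\det(h^n\tau^k-1)=\pm1$.

The exterior of the twin in $\partial W'$ is the mapping torus of $\tau^k$ on the $e$-fold cyclic cover of $E_J$.
A fiber of its map to $T^2$ is a lift of a Seifert surface of $J$.
This exterior covers $S^1\times E_J$, and by Lemma \ref{lem: alpha} we may use a spin structure pulled back from there.
Thus $\alpha=\Arf(J)=1$.
\end{proof}

\subsection{The obstruction}
In the next proposition we do not assume that $N$ has a fixed point.

\begin{prop}\label{prop: obstruction}
If $K$ is equivariantly slice, then $N$ has a fixed point in $S^4$ and $\bar\mu=1$.
\end{prop}
\begin{proof}
We may assume that $N$ is noncyclic.
Let $D$ be a slice ball with center $o$.
The tangent representation at $o$ is $V\oplus L$.
In this proof, fixed sets are taken in $B^5$.
A subgroup of $N$ of prime order $p$ fixes an orientable mod $p$ homology 3-ball.
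Any cyclic subgroup of $N$ containing it has the same fixed set, since the two sets agree near $o$.

Let $\langle C,\tau\rangle\leq N$ be dihedral, and let $\Delta$ be the component of its fixed set through $o$.
This is a proper surface in the mod $2$ homology ball $\Fix(\tau)$, so it is orientable.
It therefore separates the rational homology ball $\Fix(C)$, and $\tau$ exchanges the sides.
Hence $\Delta$ is the entire fixed set of the dihedral group, and its boundary is a circle by Lemma \ref{lem: circle}.
Each side is a retract of $\Fix(C)$ and so is rationally acyclic.
This forces $\Delta$ to be a disk.

Every noncyclic subgroup of $N$ contains a dihedral group and fixes a surface near $o$.
So all of them have the same fixed disk $\Delta$.
In particular, $N$ fixes $\partial\Delta\subset S^4$.

The union $\Sigma_+$ of the fixed 3-manifolds is now rationally acyclic.
By duality, $S^4\setminus\Sigma\to B^5\setminus\Sigma_+$ is a rational homology equivalence.
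In $B^5\setminus\Sigma_+$ we can shrink $j_0$ inside $D$ to a normal sphere of $\Delta$ at $o$, and then slide it along $\Delta$ to the boundary.
By the uniqueness in Lemma \ref{lem: isometry}, we arrive at $j_1$.
The rational version of Stallings' theorem shows that $\bar\mu$ is inner on the Malcev completion of every $F/\gamma_kF$.

To pass to integers, let $\calL=\bigoplus_k\gamma_kF/\gamma_{k+1}F$ be the free Lie ring.
Suppose that a representative of $\bar\mu$ is the identity modulo $\gamma_{k+1}$; this holds for $k=1$.
Modulo $\gamma_{k+2}$, it is conjugation by an element with leading term $\ell\in\calL_k\otimes\Q$, where $[\ell,\calL_1]\subset\calL_{k+1}$.
Since $\calL\otimes\F_p$ has trivial center for every prime $p$, the element $\ell$ is integral.
We can therefore correct the representative by an element of $\gamma_kF$ and continue.
The corrections converge in $\hat F$, so $\bar\mu=1$.
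\end{proof}

\begin{thm}\label{thm: slice}
Assume \eqref{star}.
A $G$-knot is equivariantly slice if and only if $N$ has a fixed point and $\bar\mu=1$.
In particular, it is equivariantly slice whenever $G$ is cyclic, $G$ has odd order, or the action is linear.
\end{thm}
\begin{proof}
The conditions are necessary by Proposition \ref{prop: obstruction}.
Suppose that they hold.
If $\beta(K)=0$, then $K$ is concordant to the unknot, and we cap off with the linear ball.

If $G$ is cyclic or has odd order, the only other possibility is that $N\neq1$ and $\alpha(K)=1$.
Proposition \ref{prop: cobordism} then gives a simply connected homology cobordism $W$ to the boundary of the model $W'$ in Proposition \ref{prop: model}.
The union $W\cup W'$ is contractible with boundary $S^4$, so it is $B^5$.
It contains the slice ball $(U\times I)\cup D(V)$.

In the remaining cases $V$ is faithful.
By the proof of Theorem \ref{thm: classification}, $K$ is concordant to a knot from Example \ref{ex: eight} or \ref{ex: sum}.
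The first is slice by construction.
In the second, each twist spun trefoil is slice for its cyclic stabilizer, as we have just shown.
Equivariant boundary connected sums with the linear pair $(D(V\oplus L),D(V))$ give a slice ball.

The last sentence of the theorem follows from Lemmas \ref{lem: circle} and \ref{lem: linear mu}.
\end{proof}

For linear actions, \eqref{star} can be dropped.
If a nontrivial element fixes $K$ pointwise, then $K$ is a great sphere and bounds a linear ball.

\subsection{Linear extensions}
The Arf invariant reappears in the knotting of the fixed arc of a slice ball.

\begin{lem}\label{lem: arc}
Let $G$ be cyclic, with $V$ faithful and $N\neq1$.
Suppose that $D$ is a slice ball for $K$ in the linear $B^5$, and let $Q$ be the 3-ball fixed by $N$.
Then $\alpha(K)$ is the Arf invariant of the knotted arc $D\cap Q\subset Q$.
\end{lem}
\begin{proof}
The balls $D$ and $Q$ meet transversely in an arc, which is unknotted in $D$.
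Let $J$ be its knot type in $Q$.
The exterior of $D\cup Q$ is then a spin cobordism rel boundary from the exterior of the twin to $S^1\times E_J$.
By duality it has the homology of $T^2$, with $H_1$ generated by the two meridians.
The map defining $\alpha(K)$ extends over it, so $\alpha(K)=\Arf(J)$ by Lemma \ref{lem: alpha}.
\end{proof}

Recall that $\calC_2^d$ is defined using the product of a linear rotation with the identity of $I$, and concordances that meet the fixed set in vertical arcs.
The first two parts of the next theorem use Bohm's result that this group has order two \cite{boh25}.

\begin{thm}\label{thm: linear}
Let $d\geq2$ and $k\geq1$.
\begin{enumerate}
\item The restriction map $\calC_2^{kd}\to\calC_2^d$ is an isomorphism.
\item Every 2-knot that is $d$-periodic under a linear rotation bounds an invariant 3-ball for the linear action on $B^5$.
\item The $2$-twist spun trefoil is invariant under a linear action of $\Z/4\Z$ for which it bounds no invariant 3-ball in the linear $B^5$.
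\end{enumerate}
\end{thm}
\begin{proof}
Bohm's concordances are strict, so $\alpha$ defines a homomorphism $\calC_2^d\to\Z/2\Z$.
It is onto by Example \ref{ex: twist}, and is therefore an isomorphism.
In particular, $\alpha$ agrees with the invariant $\alpha_d$ of \cite{boh25}.
It depends only on the twin formed by the knot and the fixed sphere, and passing to a nontrivial subgroup does not change that twin.
This proves (1).

The two classes in $\calC_2^d$ are consequently represented by the unknot and the untwisted spun trefoil.
The latter bounds $D^2\times J^\circ\subset D^2\times B^3$, which is invariant under all rotations of $D^2$.
Attaching a concordance as a collar keeps the action linear, and (2) follows.

For (3), restrict the circle action of Example \ref{ex: twist} for the $2$-twist spun trefoil to $G=\Z/4\Z$.
Then $N=\Z/2\Z$ and $\alpha=1$.
If $D\cong D(V)$ were a slice ball in the linear $B^5$, the whole group $G$ would fix its axis $D\cap Q$.
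But the fixed set of $G$ is a diameter of $Q$.
The arc would be unknotted, contrary to Lemma \ref{lem: arc}.
\end{proof}

Removing a small invariant ball about a point of the fixed arc in (2) gives a concordance to the unknot.
So if the level-preserving condition in \cite{boh25} is dropped, all $d$-periodic 2-knots lie in one class, even for the product action on $S^4\times I$.

\end{document}
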